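\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{\sc Remark}
\newcommand{\ptp}{\widehat{\otimes}_\pi}
\newcommand{\pti}{\widehat{\otimes}_\epsilon}
\newcommand{\Lop}{{\mathcal L}}
\newcommand{\Lcc}{{\mathcal L}_{\rm cc}}
\newcommand{\Av}{{\mathbb E}}

\begin{document}
\title[The Dunford-Pettis property on tensor products]
{An elementary proof of a theorem on the Dunford-Pettis property
of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez and Guti\'errez proved that $(E\pti F)^*$ fails the
Dunford-Pettis property whenever $E^*$ is not a Schur space, $F^*$
contains $\ell_1$, and all operators from $E^*$ to $F^{**}$ are
completely continuous. We give a short proof from the definition of
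the injective norm, by an average over signs and a weak$^*$ limit. It
uses neither integral operators nor quotient maps onto $\ell_2$, and
it shows that the natural map $E^*\ptp F^*\to(E\pti F)^*$ factors
through no space with the Dunford-Pettis property. In particular,
$(c_0\ptp c_0)^{**}$ fails this property. The companion theorems of
the same authors are also recovered.
\end{abstract}

\maketitle

We say that a Banach space $Z$ has the {\it Dunford-Pettis property\/}
({\it DPP\/}) when $\langle f_n,z_n\rangle\to0$ for every pair of
weakly null sequences $(z_n)\subset Z$, $(f_n)\subset Z^*$. This amounts
to asking that weakly compact operators on $Z$ be {\it completely
continuous,} that is, send weakly null sequences to norm null ones. A
{\it Schur space\/} is one whose identity is completely continuous. A
general reference is \cite{DiDP}.

Bombal and Villanueva \cite{BV} determined when the projective tensor
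product of two $C(K)$ spaces has the DPP. Building on their idea,
Gonz\'alez and Guti\'errez \cite{GG} found general conditions under
which a tensor product, or its dual, fails it. Their central result
\cite[Theorem~10]{GG} is statement (a) below. It implies that the dual
of the Schur space $(c_0\ptp c_0)^*$ fails the DPP, a phenomenon first
exhibited, with a different space, by Stegall \cite{S}.

The proof in \cite{GG} selects a basic sequence in $E^*$ and a
surjection of $F^*$ onto $\ell_2$, and represents $(E\pti F)^*$ by
integral operators. It then passes to adjoints, and uses the
Radon-Nikod\'ym and approximation properties of $\ell_2$ to replace
integral norms by nuclear norms. Later, Cabello S\'anchez and Garc\'\i a
\cite{CaG} compared $(E\ptp F)^{**}$ with $E^{**}\ptp F^{**}$, and
Cabello S\'anchez, P\'erez-Garc\'\i a and Villanueva \cite{CPV} found a
complemented copy of $c_0(\ell_2^n)$ in $c_0\ptp c_0$. The latter
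result gives another route to the example, but not to the general
theorem.

Here we prove the following, writing $\Lop(E,F)$ for the bounded
operators from $E$ to $F$ and $\Lcc(E,F)$ for the completely continuous
ones.

(a) If $E^*$ is not a Schur space, $\ell_1$ embeds in $F^*$, and
$\Lop(E^*,F^{**})=\Lcc(E^*,F^{**})$, then $(E\pti F)^*$ fails the DPP.

(b) Under the same hypotheses, the natural map
$J:E^*\ptp F^*\to(E\pti F)^*$ does not factor through any space with
the DPP.

(c) The space $(C(K_1)\ptp C(K_2))^{**}$ fails the DPP for all infinite
compact $K_1,K_2$. This is \cite[Corollary~11]{GG}; we get it from (b)
without the approximation property, and without treating scattered
spaces separately.

The complete proof of (a) and (b) consists of Lemmas~\ref{null} and
\ref{signs} and Theorem~\ref{main}. Its tools are the separation of
convex sets in finite dimension, the Cauchy-Schwarz inequality and the
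Banach-Alaoglu theorem. The weakly null sequence in $(E\pti F)^*$ is
the one used in \cite{GG}. What changes is the construction of the
functionals that detect it. Afterwards we deduce the other theorems of
\cite{GG}.\medskip

The letters $E,F$ stand for Banach spaces over ${\mathbb K}={\mathbb R}$
or ${\mathbb C}$, and $B_E$ for the closed unit ball of $E$. Recall that
$(E\ptp F)^*=\Lop(E,F^*)$, and that the injective norm of
$t\in E\otimes F$ is
$$
\|t\|_\epsilon=\sup\{|\langle\phi\otimes\psi,t\rangle|:
\phi\in B_{E^*},\ \psi\in B_{F^*}\}.
$$
The map $J$ sends $\phi\otimes\psi$ to the functional
$x\otimes y\mapsto\phi(x)\psi(y)$. In a space which is not Schur,
rescaling gives a weakly null sequence of vectors of norm $2$. In a
space containing $\ell_1$, rescaling gives a bounded sequence $(\psi_n)$
such that, for all finitely supported scalar sequences $(a_n)$,
\begin{equation}\label{lone}
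\Big\|\sum a_n\psi_n\Big\|\ge2\sum|a_n|.
\end{equation}

Our first lemma is the observation of Bombal and Villanueva
\cite[Lemma~2.1]{BV}.

\begin{Lemma}\label{null}
Let $\Lop(E,F^*)=\Lcc(E,F^*)$. If $(x_n)\subset E$ is weakly null and
$(y_n)\subset F$ is bounded, then $x_n\otimes y_n\to0$ weakly in
$E\ptp F$.
\end{Lemma}

\begin{proof}
For $S\in\Lop(E,F^*)$ we have
$|\langle S,x_n\otimes y_n\rangle|\le\|Sx_n\|\,\|y_n\|\to0$.
\end{proof}

The second lemma supplies the functionals.

\begin{Lemma}\label{signs}
Let $(\phi_n)\subset E^*$ satisfy $\|\phi_n\|=2$, and let
$(\psi_n)\subset F^*$ satisfy \eqref{lone}. Then there is a weakly null
sequence $(t_n)\subset(E\pti F)^{**}$ with
$\langle t_n,J(\phi_n\otimes\psi_n)\rangle=1$ for all $n$.
\end{Lemma}

\begin{proof}
Pick $x_n\in B_E$ with $\phi_n(x_n)=1$, and fix $N$. For each
$s\in\{-1,1\}^N$ there is $y_s\in B_F$ with
$$
\psi_n(y_s)=s_n\qquad(n\le N).
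$$
Otherwise we could separate $s$ from the convex set
$\{(\psi_n(y))_{n\le N}:y\in B_F\}\subset{\mathbb K}^N$, and find
$a\ne0$ with
$\|\sum a_n\psi_n\|\le\operatorname{Re}\sum a_ns_n\le\sum|a_n|$,
against \eqref{lone}.

Let $\Av$ denote the average over $s\in\{-1,1\}^N$, and put
$$
t_n^N:=x_n\otimes\Av(s_ny_s)\in E\otimes F\qquad(n\le N).
$$
Then $\langle\phi_n\otimes\psi_n,t_n^N\rangle=\Av(s_n^2)=1$. The
functions $s\mapsto s_n$ are orthonormal, so for $\phi\in B_{E^*}$ and
$\psi\in B_{F^*}$ the Cauchy-Schwarz inequality gives
$$
\Big|\Big\langle\phi\otimes\psi,\sum_{n\le N}a_nt_n^N\Big\rangle\Big|
=\Big|\Av\Big(\psi(y_s)\sum_{n\le N}a_n\phi(x_n)s_n\Big)\Big|
\le\Big(\sum_{n\le N}|a_n|^2\Big)^{1/2}.
$$
That is, $\|\sum_{n\le N} a_nt_n^N\|_\epsilon\le\|a\|_2$.

Fix a free ultrafilter on ${\mathbb N}$, and let $t_n$ be the weak$^*$
limit along it of the bounded sequence $(t_n^N)_{N\ge n}$ in
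$(E\pti F)^{**}$. In the limit,
$\langle t_n,J(\phi_n\otimes\psi_n)\rangle=1$ and
$\|\sum a_nt_n\|\le\|a\|_2$ for finitely supported $a$. Thus $(t_n)$ is
the image of the unit vector basis of $\ell_2$ under a bounded operator,
and so it is weakly null.
\end{proof}

\begin{Th}\label{main}
Let $E^*$ be not Schur, let $\ell_1$ embed in $F^*$, and let
$\Lop(E^*,F^{**})=\Lcc(E^*,F^{**})$. Then $(E\pti F)^*$ fails the DPP.
So does every Banach space through which $J$ factors.
\end{Th}

\begin{proof}
Take a weakly null sequence $(\phi_n)\subset E^*$ with $\|\phi_n\|=2$,
and a bounded sequence $(\psi_n)\subset F^*$ satisfying \eqref{lone}. By
Lemma~\ref{null}, $u_n:=\phi_n\otimes\psi_n$ tends weakly to $0$ in
$E^*\ptp F^*$. Hence $(Ju_n)$ is weakly null, and Lemma~\ref{signs}
gives a weakly null sequence $(t_n)$ with $\langle t_n,Ju_n\rangle=1$.
This proves the first assertion. If $J=BA$ with $A:E^*\ptp F^*\to Z$ and
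$B:Z\to(E\pti F)^*$, the sequences $(Au_n)$ and $(B^*t_n)$ show in the
same way that $Z$ fails the DPP.
\end{proof}

\begin{Rem}
The choice of $y_s$ is a case of Helly's lemma. The use of signs is a
finite form of a classical device (compare \cite{Pe}): send an
$\ell_1$-sequence to the Rademacher functions, and extend this map to
the whole space by the injectivity of $L^\infty$. Applied to $F^*$, that
device yields a weakly null sequence $(w_n)\subset F^{**}$, and one
could work with $x_n\otimes w_n$. One would then also need the
continuity of the natural map $E\pti F^{**}\to(E\pti F)^{**}$, which is
usually obtained from local reflexivity or from integral operators (see
\cite{DF}). In Lemma~\ref{signs} the tensors are formed and estimated
inside $E\otimes F$, before any limit is taken. This is why neither
extension theorem is required.
\end{Rem}

The proof of the main theorem is complete. To verify its hypotheses in
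examples, and for the remaining results, we quote three standard facts.

(F1) The dual of an ${\mathscr L}_1$-space is an
${\mathscr L}_\infty$-space, and the dual of an
${\mathscr L}_\infty$-space is an ${\mathscr L}_1$-space. Infinite
dimensional ${\mathscr L}_1$-spaces contain $\ell_1$ complementably
\cite{LR}.

(F2) Operators from an ${\mathscr L}_\infty$-space to an
${\mathscr L}_1$-space are $2$-summing, hence completely continuous
\cite[Theorems~3.7 and 2.17]{DJT}.

(F3) If $G$ has no complemented subspace isomorphic to $\ell_1$, then
all operators $c_0\to G^*$ are compact. This follows from the theorems
of Bessaga and Pe\l czy\'nski \cite[Chapter~V]{Di}.

We also use the isometric inclusion $E^*\pti F^*\subset\Lop(E,F^*)$, and
the contraction $R:E^{**}\ptp F^{**}\to(E\ptp F)^{**}$ defined by
$\langle R(z\otimes w),S\rangle=\langle z,S^*w\rangle$ for
$S\in\Lop(E,F^*)$. They are related by
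\begin{equation}\label{arens}
\langle R(z\otimes w),\phi\otimes\psi\rangle=z(\phi)\,w(\psi)
\qquad(\phi\in E^*,\ \psi\in F^*).
\end{equation}

\begin{Cor}
If $K_1$ and $K_2$ are infinite compact Hausdorff spaces, then
$(C(K_1)\ptp C(K_2))^{**}$ fails the DPP. So does $(c_0\ptp c_0)^{**}$.
\end{Cor}

\begin{proof}
Let $E$ and $F$ be ${\mathscr L}_\infty$-spaces containing $c_0$; this
covers both cases. Their biduals contain $\ell_\infty$, so they contain
$\ell_1$ and are not Schur. By (F1) and (F2), Theorem~\ref{main} applies
to the pair $E^*,F^*$. By \eqref{arens}, the natural map
$E^{**}\ptp F^{**}\to(E^*\pti F^*)^*$ is $R$ followed by restriction to
$E^*\pti F^*$. It therefore factors through $(E\ptp F)^{**}$.
\end{proof}

Lemma~\ref{signs} also replaces the surjection onto $\ell_2$ in the
results on projective products \cite[Theorems~3 and 9]{GG}.

\begin{Th}
Let $\ell_1$ embed in $F$. Then $E\ptp F$ fails the DPP in each of the
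following cases:

{\rm (a)} $E$ is not Schur and $\Lop(E,F^*)=\Lcc(E,F^*)$;

{\rm (b)} $c_0$ embeds in $E$, and no copy of $\ell_1$ is complemented
in $F$.
\end{Th}

\begin{proof}
Take a bounded sequence $(y_n)\subset F$ satisfying \eqref{lone}, and a
weakly null sequence $(x_n)\subset E$ with $\|x_n\|=2$. In case (b),
choose $(x_n)$ inside a subspace $M$ isomorphic to $c_0$. Then
$(x_n\otimes y_n)$ is weakly null in $E\ptp F$. In case (a) this is
Lemma~\ref{null}. In case (b), use (F3), Lemma~\ref{null} for $M\ptp F$,
and the bounded map $M\ptp F\to E\ptp F$.

Apply Lemma~\ref{signs} to the pair $E^*,F^*$ and the sequences
$(x_n)\subset E^{**}$, $(y_n)\subset F^{**}$. Composing the resulting
$t_n$ with the natural map $E\ptp F\to(E^*\pti F^*)^*$, we get a weakly
null sequence of functionals whose $n$th term equals $1$ at
$x_n\otimes y_n$.
\end{proof}

For the last two theorems \cite[Theorems~12 and 15]{GG} we keep the
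pairing of elementary tensors used there. Basic sequences, and the
Johnson-Rosenthal selection made in the first of those proofs, can be
omitted, since only diagonal values of the pairing matter. We need a
well known counterpart of Lemma~\ref{null}.

\begin{Lemma}\label{inj}
If $(x_n)\subset E$ is weakly null and $(y_n)\subset F$ is bounded, then
$x_n\otimes y_n\to0$ weakly in $E\pti F$.
\end{Lemma}

\begin{proof}
View $E\pti F$ as a subspace of $C(B_{E^*}\times B_{F^*})$, the balls
carrying their weak$^*$ topologies. The sequence is uniformly bounded
and pointwise null. Apply the Riesz representation theorem and dominated
convergence.
\end{proof}

\begin{Th}\label{eps}
If neither $E$ nor $F^*$ is Schur, and
$\Lop(F^*,E^{**})=\Lcc(F^*,E^{**})$, then $E\pti F$ fails the DPP.
\end{Th}

\begin{proof}
Take weakly null sequences $(x_n)\subset E$ and $(\psi_n)\subset F^*$ of
vectors of norm $2$. Pick $\phi_n\in B_{E^*}$ and $y_n\in B_F$ with
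$\phi_n(x_n)=\psi_n(y_n)=1$. Lemma~\ref{inj} shows that
$(x_n\otimes y_n)$ is weakly null. Lemma~\ref{null}, with the factors
interchanged, shows that $(J(\phi_n\otimes\psi_n))$ is weakly null.
Their $n$th terms pair to $1$.
\end{proof}

\begin{Cor}
For infinite dimensional ${\mathscr L}_1$-spaces $E$ and $F$, the
following are equivalent:

{\rm (a)} $E\pti F$ has the DPP;

{\rm (b)} $E$ and $F$ are Schur spaces;

{\rm (c)} $E\pti F$ is a Schur space.
\end{Cor}

\begin{proof}
(a) $\Rightarrow$ (b). By (F1), $F^*$ contains $\ell_\infty$ and so is
not Schur. By (F1) and (F2), $\Lop(F^*,E^{**})=\Lcc(F^*,E^{**})$.
Theorem~\ref{eps} then forces $E$ to be Schur, and by symmetry so is
$F$.

(b) $\Rightarrow$ (c). Injective products of Schur spaces are Schur, by
a theorem of Lust \cite{Lu}.

(c) $\Rightarrow$ (a) is immediate from the definitions.
\end{proof}

\begin{Th}
Let $E^*$ be not Schur. If $\ell_1$ embeds complementably in $F^*$ but
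not in $E^{**}$, then $(E\ptp F)^*$ fails the DPP.
\end{Th}

\begin{proof}
Take an operator $P:F^*\to\ell_1$ and a bounded sequence
$(\psi_n)\subset F^*$ with $P\psi_n=e_n$, the $n$th unit vector. Take a
weakly null sequence $(\phi_n)\subset E^*$ with $\|\phi_n\|=2$, and
$z_n\in B_{E^{**}}$ with $z_n(\phi_n)=1$. By Lemma~\ref{inj},
$(\phi_n\otimes\psi_n)$ is weakly null in
$E^*\pti F^*\subset(E\ptp F)^*$. By (F3) and Lemma~\ref{null},
$(z_n\otimes e_n)$ is weakly null in $E^{**}\ptp c_0$. Hence
$(R(z_n\otimes P^*e_n))$ is weakly null in $(E\ptp F)^{**}$. By
\eqref{arens}, its $n$th term equals $1$ at $\phi_n\otimes\psi_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} F. Bombal and I. Villanueva, On the Dunford-Pettis property
of the tensor product of $C(K)$ spaces, {\it Proc.\ Amer.\ Math.\ Soc.}
{\bf 129} (2001), 1359--1363.

\bibitem{CaG} F. Cabello S\'anchez and R. Garc\'\i a, The bidual of a
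tensor product of Banach spaces, {\it Rev.\ Mat.\ Iberoamericana}
{\bf 21} (2005), 843--861.

\bibitem{CPV} F. Cabello S\'anchez, D. P\'erez-Garc\'\i a and I.
Villanueva, Unexpected subspaces of tensor products, {\it J. London
Math.\ Soc.} (2) {\bf 74} (2006), 512--526.

\bibitem{DF} A. Defant and K. Floret, {\it Tensor Norms and Operator
Ideals,} North-Holland, Amsterdam 1993.

\bibitem{DiDP} J. Diestel, A survey of results related to the
Dunford-Pettis property, {\it Contemp.\ Math.} {\bf 2} (1980), 15--60.

\bibitem{Di} J. Diestel, {\it Sequences and Series in Banach Spaces,}
Springer, Berlin 1984.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely
Summing Operators,} Cambridge University Press, Cambridge 1995.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, The Dunford-Pettis
property on tensor products, arXiv:math/0004101 (2000). Statement
numbers refer to this version.

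\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, The
${\mathscr L}_p$-spaces, {\it Israel J. Math.} {\bf 7} (1969), 325--349.

\bibitem{Lu} F. Lust, Produits tensoriels injectifs d'espaces de Sidon,
{\it Colloq.\ Math.} {\bf 32} (1975), 285--289.

\bibitem{Pe} A. Pe\l czy\'nski, On Banach spaces containing $L_1(\mu)$,
{\it Studia Math.} {\bf 30} (1968), 231--246.

\bibitem{S} C. Stegall, Duals of certain spaces with the Dunford-Pettis
property, {\it Notices Amer.\ Math.\ Soc.} {\bf 19} (1972), A-799.

\end{thebibliography}
\end{document}
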